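\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{theorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\tdeg}{\mathrm{tdeg}}
\newcommand{\dv}{\mathrm{div}}
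\newcommand{\st}{\mathrm{s}}
\newcommand{\unif}{\varpi}

\begin{document}
\title[Convergence of $p$-adic pluricanonical measures]{A direct proof of the convergence of $p$-adic pluricanonical measures to Lebesgue measures on skeleta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jonsson and Nicaise showed that the measures defined by a pluricanonical form over growing extensions of a non-archimedean local field converge, after normalization, to a Lebesgue-type measure on a skeleton in the Berkovich space. We give a short proof that uses a single model over the ground field. Over every extension, wild or not, valuations and leading coefficients of local coordinates cut the rational points into cells of equal logarithmic volume, and the theorem follows by counting cells. The same count treats unramified, tame and arbitrary extensions. In the tame case it also shows that the original normalization must sometimes be corrected.
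\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a non-archimedean local field with valuation ring $R$ and residue field of cardinality $q$. Consider a smooth proper $K$-scheme $X$ of pure dimension $n$, and an $m$-canonical form $\theta$ that is non-zero on each connected component of $X$. Over a finite extension $K'$ of $K$, the form defines a measure on $X(K')$, whose image under the natural map $\pi_{K'}\colon X(K')\to X^{\an}$ we call $m_{K'}$.

Write $\cE^a_K\supset\cE^t_K\supset\cE^{\ur}_K$ for the sets of finite, finite tame, and finite unramified extensions of $K$ in a fixed algebraic closure, directed by inclusion. Our purpose is to give a simpler proof of the following result of Jonsson and Nicaise \cite[Main Theorem; Theorems 6.4.2 and 6.6.2(2)]{JN}. All references to \cite{JN} are to its arXiv version.

\begin{theorem*}
The following limits hold in the weak sense of Radon measures on $X^{\an}$.
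\begin{enumerate}
\item Suppose that $X$ has a log smooth proper $R$-model. Let $w$ be the minimal weight of $\theta$, and let $d$ be the dimension of the Kontsevich--Soibelman skeleton $\Sk(X,\theta)$. Then
\[
\lim_{K'\in\cE^a_K}\frac{q^{w[K':K]}}{e(K'/K)^d}\,m_{K'}=\lambda^{\st}_{\Sk(X,\theta)}.
\]
\item With no hypothesis on the models of $X$,
\[
\lim_{K'\in\cE^{\ur}_K}q^{w^{\ur}[K':K]}\,m_{K'}=\sum_{x\in\Sh(X,\theta)}\tdeg_K(x)\,\delta_x.
\]
\end{enumerate}
\end{theorem*}

Here $\tdeg_K(x)$ is the degree of the tame closure of $K$ in $\cH(x)$, and the \emph{stable Lebesgue measure} $\lambda^{\st}_{\Sk(X,\theta)}$ is $\tdeg_K$ times the Lebesgue measure on the $d$-dimensional faces of $\Sk(X,\theta)$. The number $w^{\ur}$ and the finite set $\Sh(X,\theta)$ are read off from a weak N\'eron model. The definitions are recalled in Section~\ref{sec:prelim}.

A variant for tame extensions, which only assumes a proper strict normal crossings model, is stated in \cite[Theorem 6.6.2(1)]{JN}. Our argument covers it too. It turns out that this variant holds exactly when two dimensions agree; Theorem~\ref{thm:tame} gives a normalization that works in all cases.

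The proof in \cite{JN} modifies the model to suit each test function. For each $K'$, it then normalizes the base change of the model and resolves the result, in order to reach a weak N\'eron model over $K'$. This requires a theory of skeleta of log regular models, together with base change theorems for their strata, log canonical sheaves, weight functions, tame degrees and Lebesgue measures.

We need none of these, because we never change the model. Locally, a strict normal crossings model is a hypersurface
\[
u\,t_0^{N_0}\cdots t_r^{N_r}=\unif
\]
in a smooth $R$-scheme, where $\unif$ is a uniformizer of $R$. We sort its $K'$-points by their reduction and by the valuations and leading coefficients of $t_0,\dots,t_r$. The resulting \emph{cells} have three properties.
\begin{itemize}
\item They all have the same logarithmic volume. Log smoothness is just what is needed to deduce this from Hensel's lemma, whatever the ramification of $K'$.
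\item For large $K'$, the cells with given valuations are counted by a single variety over the residue field of $K$.
\item On almost all of these cells, a given regular function has the same absolute value as at the corresponding point of the skeleton.
\end{itemize}
An integral against $m_{K'}$ is therefore a Riemann sum, up to a small error.

Apart from general algebraic geometry, the convergence argument relies only on the Lang--Weil estimates and the definition of monomial valuations. We obtain the initial model from toroidal resolution or from the existence of weak N\'eron models. Like \cite{JN}, we quote the description of $\Sk(X,\theta)$ in \cite{MN} to recognize the limit.

\subsection*{Example: an edge of the Tate curve}
Consider $t_0t_1=\unif$ with the form $dt_0/t_0$. Let $K'$ have ramification index $e$ and a residue field with $Q$ elements. At a $K'$-point reducing to the node, $t_0$ has valuation $a/e$ with $0<a<e$, and one of $Q-1$ leading coefficients. Each choice defines a cell of volume $1/Q$. For each $a$, a fixed Laurent polynomial in $t_0$ attains its Gauss norm of radius $q^{-a/e}$ on all but a bounded number of cells. After division by $e$, the measure thus behaves like $e^{-1}\sum_a\delta_{a/e}$, which tends to Lebesgue measure on the edge.

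\subsection*{Related results}
\subsubsection*{The original proof}
The closest work is \cite{JN}, which contains the only earlier proof known to us. We keep its general scheme of combining the Stone--Weierstrass theorem, the Lang--Weil estimates and sums over lattice points. Our contribution is the direct route to these sums.

\subsubsection*{Complex volume forms}
Boucksom and Jonsson \cite{BJ} proved the complex analog by computing in logarithmic polar coordinates on a fixed model. Valuations and leading coefficients play the role of those coordinates here.

\subsubsection*{Igusa and motivic zeta functions}
Sorting points by orders and leading coefficients is the classical way to compute zeta functions on a resolution \cite{Denef,DL}. Our counting varieties are, up to a torus factor, the covers of strata used by Denef and Loeser. Nicaise and Sebag \cite{NS} related these covers to integrals of Gelfand--Leray forms over ramified extensions; see \cite{BN} for log smooth models.

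\subsubsection*{Local tools}
Lemma~\ref{lem:exp} is a known finite version of the expansions in \cite[\S2.4]{MN}; see Cossart and Piltant \cite[Proposition 2.1]{CP}. Presenting a regular model as a hypersurface in order to compute its differentials is also standard; see for instance \cite{KaSa}. Our test functions are an affine version of those of Petsche \cite{Pe}.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes the definitions. In Section~\ref{sec:cells} we construct the cells and establish their three properties. Section~\ref{sec:conv} deduces the Main Theorem and its tame variant.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and conventions}
Let $k$ be the residue field of $K$ and $p$ its characteristic. Valuations on extensions of $K$ are normalized by $v(\unif)=1$, and $|f(x)|=q^{-v(f(x))}$ for $x\in X^{\an}$.

For a finite extension $K'$ we write $R'$, $\fm'$, $k'$ for the valuation ring, its maximal ideal and its residue field. We put $e=e(K'/K)$ and $Q=|k'|$, so that $Q^e=q^{[K':K]}$. We choose a uniformizer $\unif'$ and define $\epsilon\in R'^\times$ by $\unif=\epsilon\unif'^e$. If $\theta=h\,(dz_1\wedge\dots\wedge dz_n)^{\otimes m}$ in analytic coordinates on $X(K')$, then the measure $|\theta|$ is $Q^{-ev(h)/m}$ times the Haar measure giving mass one to $R'^n$. Constants implied by $O(\cdot)$ depend neither on $K'$ nor on the type $a$ introduced below.

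We use the Lang--Weil estimates \cite{LW} in the following form. If $V$ is a $k$-scheme of finite type and of dimension at most $i$, then $|V(k')|=O(Q^i)$. Moreover, along the finite extensions $k'$ directed by inclusion, $Q^{-i}|V(k')|$ tends to the number of $i$-dimensional geometric irreducible components of $V$.

\subsection{Faces and their measures}
An \emph{snc-model} is a regular flat separated $R$-scheme $\cX$ of finite type, with generic fiber $X$, whose special fiber $\cX_k=\sum N_iE_i$ has strict normal crossings. We do not require it to be proper. A \emph{stratum} $S$ is a connected component of the set of points that lie on given components $E_0,\dots,E_r$ and on no others. The strata are integral, of dimension $n-r$, and they partition $\cX_k$. For a given stratum we set
\[
N=(N_0,\dots,N_r),\qquad \rho=\gcd(N_0,\dots,N_r),\qquad
\sigma=\{\alpha\in\R_{\ge0}^{r+1}\mid N\cdot\alpha=1\}.
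\]

\begin{lemma}\label{lem:exp}
Let $t_0,\dots,t_r$ be equations for $E_0,\dots,E_r$ at a point $y\in S$. Every $f\in\cO_{\cX,y}[1/\unif]$ has an \emph{expansion}
\[
f=\sum_{\beta\in B}c_\beta t^\beta,
\]
where $B\subset\Z^{r+1}$ is finite and no $c_\beta\in\cO_{\cX,y}$ vanishes identically on $S$.
\end{lemma}
\begin{proof}
After multiplying by a monomial, we may assume $f\in\cO_{\cX,y}$. Let $I=(t_0,\dots,t_r)$ be the ideal of $S$. Degree by degree, we find elements $c_\beta$, each zero or outside $I$, such that $f\equiv\sum_{|\beta|<i}c_\beta t^\beta$ modulo $I^i$ for all $i$. The set $B$ of minimal elements of $\{\beta\mid c_\beta\ne0\}$, for the product order, is finite. Let $J=(t^\beta)_{\beta\in B}$. By Krull's intersection theorem, $f-\sum_{\beta\in B}c_\beta t^\beta$ lies in $\bigcap_i(IJ+I^i)=IJ$. We absorb this difference by changing the $c_\beta$ modulo $I$.
\end{proof}

Each $\alpha\in\sigma$ defines a \emph{monomial point} $x_\alpha\in X^{\an}$ such that
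\begin{equation}\label{eq:mon}
v(f(x_\alpha))=\min_{\beta\in B}\alpha\cdot\beta
\end{equation}
for every expansion \cite[\S2.4]{MN}. This embeds $\sigma$ continuously in $X^{\an}$, and we call it the \emph{face} of $S$. The faces of the simplex $\sigma$ belong to the strata whose closures contain $S$. A point in the relative interior of a face specializes to the generic point of the corresponding stratum.

Let $\lambda_\sigma$ be the Lebesgue measure on $\sigma$ for which the lattice $\Lambda=\{a\in\Z^{r+1}\mid N\cdot a=0\}$ has covolume one; for $r=0$ it is the Dirac mass. Following \cite[\S5]{JN}, the \emph{stable Lebesgue measure} of a $d$-dimensional union of faces is the sum of the measures $\tdeg_K\cdot\lambda_\sigma$ over its $d$-dimensional faces.

\subsection{The Kontsevich--Soibelman skeleton and the Shilov boundary}\label{ss:KS}
Let $\cX$ be an snc-model with $\cX_k\neq\emptyset$. Denote by $\dv_{\cX}(\theta)$ the divisor of $\theta$ as a rational section of $\omega_{\cX/R}(\cX_{k,\red}-\cX_k)^{\otimes m}$. Let $w(\cX)$ be the largest rational number for which
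\[
D=\tfrac1m\dv_{\cX}(\theta)-w(\cX)\,\cX_k
\]
is effective. A face is \emph{essential} if its stratum is not contained in the support of $D$. Faces of essential faces are essential. If $h$ is an equation for $\dv_{\cX}(\theta)$ at a point of $S$, then for $\alpha\in\sigma$ the effectivity of $D$ gives
\begin{equation}\label{eq:ess}
v(h(x_\alpha))/m\ge w(\cX),
\end{equation}
with equality if and only if $\alpha$ lies on an essential face. We use two kinds of models.

\subsubsection*{Proper models}
If $\cX$ is proper, then $\cX(R')=X(K')$ for all $K'$. By \cite[Theorem 4.7.5]{MN}, with weights normalized as in \cite[\S2.2]{JN}, the minimal weight $w$ equals $w(\cX)$, and $\Sk(X,\theta)$ is the union of the essential faces. The reader may take this as the definition of $w$ and $\Sk(X,\theta)$.

As in \cite{JN}, log smoothness refers to the Zariski log structures defined by the special fibers. A log smooth proper model has a proper log \'etale modification that is an snc-model \cite[8.2, 10.4]{Kato}. This modification is again log smooth.

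\subsubsection*{Weak N\'eron models}
There always exists a smooth separated model $\cX$ of finite type such that $\cX(R')=X(K')$ for all unramified $K'$ \cite[3.4/2]{BLR}. Such a \emph{weak N\'eron model} is an snc-model all of whose strata have $r=0$ and $\rho=1$. By definition, $w^{\ur}=w(\cX)$, and the \emph{Shilov boundary} $\Sh(X,\theta)$ is the set of essential vertices. (In \cite{JN}, $w^{\ur}$ is also written $\mathrm{ord}_{\min}(X,\theta)$.) If $\cX_k$ is empty, both sides of part (2) of the Main Theorem are zero for any normalization, so we disregard this case.

\section{Cells in logarithmic charts}\label{sec:cells}
Throughout this section, $S$ is a stratum of an snc-model $\cX$, and we assume that \emph{$\cX$ is log smooth or $\rho$ is prime to $p$}.

\subsection{Charts}
\begin{lemma}\label{lem:chart}
Every closed point of $S$ has a connected affine open neighborhood $\cU$ in $\cX$ with the following properties.
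\begin{enumerate}
\item There are an \'etale morphism $(t_0,\dots,t_n)\colon\cW\to\A^{n+1}_R$ and a unit $u$ on $\cW$ such that $\cU$ is the hypersurface $g=\unif$ in $\cW$, where $g=ut_0^{N_0}\cdots t_r^{N_r}$. On $\cU$, the functions $t_0,\dots,t_r$ define $E_0,\dots,E_r$, and their common zero locus is $S\cap\cU$.
\item Write $\theta=h\,\Omega^{\otimes m}$, where $\Omega$ is the Gelfand--Leray form
\[
\Omega=\frac{\unif}{t_0\cdots t_r}\cdot\frac{dt_0\wedge\dots\wedge dt_n}{dg}.
\]
Then $h$ is an equation for $\dv_{\cX}(\theta)$ on $\cU$, and it has an expansion with coefficients in $\cO(\cU)$.
\item The following vector is non-zero at every point of $S\cap\cU$:
\[
\Bigl(N_0,\dots,N_r,\ \frac1u\frac{\partial u}{\partial t_{r+1}},\dots,\frac1u\frac{\partial u}{\partial t_n}\Bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) At the given point $y$, complete equations for $E_0,\dots,E_r$ to a regular system of parameters $t_0,\dots,t_n$. Then $\unif=ut_0^{N_0}\cdots t_r^{N_r}$ for a unit $u$. As $k$ is perfect, the map to $\A^{n+1}_R$ given by the $t_j$ is unramified at $y$. Near $y$, it is therefore a closed immersion into a scheme $\cW$ \'etale over $\A^{n+1}_R$ \cite[18.4.7]{EGA}. Lift $u$ to $\cO_{\cW,y}$. This ring has regular parameters $\unif,t_0,\dots,t_n$, so its quotient by $g-\unif$ is a regular domain of dimension $n+1$. The quotient surjects onto $\cO_{\cX,y}$, which has the same dimension, so the two are equal. Now shrink $\cW$.

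(2) By adjunction, $dt_0\wedge\dots\wedge dt_n/dg$ generates $\omega_{\cU/R}$. Hence $\Omega$ generates $\omega_{\cU/R}(\cU_{k,\red}-\cU_k)$. Apply Lemma~\ref{lem:exp} to $h$ at $y$, and shrink again.

(3) This is clear if $p\nmid\rho$, so let $\cX$ be log smooth. By (1), the sheaf of relative log differentials of $\cU$ has the $n+1$ generators $d\log t_0,\dots,d\log t_r$, $dt_{r+1},\dots,dt_n$ and the single relation $d\log g=0$. It is locally free \cite[3.10]{KatoLog}, of rank $n$, so the coefficients of $d\log g$ have no common zero. On $S$, where $t_0=\dots=t_r=0$, these coefficients form the displayed vector.
\end{proof}

We call $\cU$ a \emph{chart}. For the rest of this section, fix a chart and a locally closed subset $Y\subset S\cap\cU$, with its reduced structure.

\subsection{The volume of a cell}
Let $X_Y(K')$ be the set of points of $\cU(R')$ that reduce into $Y$. Put
\[
A_e=\{a\in\Z_{>0}^{r+1}\mid N\cdot a=e\},\qquad
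Z_c=\{(y,s)\in Y\times\Gm^{r+1}\mid u(y)s^N=c\}
\]
for $c\in k'^\times$; note that $Z_1$ is defined over $k$. Given $x\in X_Y(K')$ with reduction $y\in Y(k')$, write $t_j(x)=\unif'^{a_j}s_j$ for $j\le r$, with $s_j\in R'^\times$. The equation $g(x)=\unif$ says that $a\in A_e$ and $u(x)s^N=\epsilon$. Denoting reduction by a bar, we obtain a map
\[
X_Y(K')\to A_e\times Z_{\bar\epsilon}(k'),\qquad x\mapsto(a,y,\bar s).
\]
Its fibers are the \emph{cells}, and $a$ is the \emph{type} of the cell.

\begin{prop}\label{prop:cell}
For every finite extension $K'$, the cell over each point of $A_e\times Z_{\bar\epsilon}(k')$ has volume $Q^{-n}$ with respect to $|\Omega|$.
\end{prop}
\begin{proof}
Given $(a,y,\bar s)$, choose lifts $s_j\in R'$ of $\bar s_j$ for $j\le r$, and lifts $y_j\in R'$ of $t_j(y)$ for $j>r$. Substitute
\[
t_j=\unif'^{a_j}s_j(1+z_j)\quad(j\le r),\qquad t_j=y_j+z_j\quad(j>r).
\]
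Since $\cW$ is \'etale over $\A_R^{n+1}$, each $z\in(\fm')^{\times(n+1)}$ determines a unique point of $\cW(R')$ reducing to $y$, and $u$ becomes a power series in $R'[[z]]$. The cell is the locus $G(z)=1$, where
\[
G=g/\unif=\epsilon^{-1}u\,s^N\prod_{j\le r}(1+z_j)^{N_j}\in R'[[z]].
\]
Modulo $\fm'$, the series $u$ does not involve $z_0,\dots,z_r$, because $a_j>0$. So the reduction of $G$ has constant term $1$, and its linear coefficients form the vector of Lemma~\ref{lem:chart}(3) at $y$. Thus some $\partial G/\partial z_i$ is a unit.

By Hensel's lemma, the coordinates $z_j$ with $j\ne i$ identify the cell analytically with $(\fm')^{\times n}$, which has Haar measure $Q^{-n}$. In these coordinates
\[
\Omega=\pm\Bigl(\frac{\partial G}{\partial z_i}\prod_{j\le r}(1+z_j)\Bigr)^{-1}\bigwedge_{j\ne i}dz_j,
\]
and the coefficient is a unit.
\end{proof}

\subsection{Functions on cells}
Once $y$ and $s_1,\dots,s_r$ are chosen, the equation of $Z_{\bar\epsilon}$ leaves at most $N_0$ values for $s_0$. Since $\dim S=n-r$, we get
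\begin{equation}\label{eq:count}
|Z_{\bar\epsilon}(k')|=
\begin{cases}
O(Q^{n})&\text{always,}\\
O(Q^{n-1})&\text{if $Y$ is not dense in $S$.}
\end{cases}
\end{equation}

\begin{prop}\label{prop:generic}
Let $f$ be a non-zero regular function on $\cU_K$. For each $a\in A_e$, the equality $v(f(x))=v(f(x_{a/e}))$ holds identically on all but $O(Q^{n-1})$ cells of type $a$.
\end{prop}
\begin{proof}
Take an expansion $f=\sum_{\beta\in B}c_\beta t^\beta$ at the generic point of $S$. By \eqref{eq:count}, we may assume that $Y$ is dense in $S$, and shrink it until the expansion is valid near $Y$. Let $B'\subset B$ be the set where $a\cdot\beta$ is minimal. By \eqref{eq:mon}, the equality holds on the cell $(a,y,\bar s)$ unless $(y,\bar s)$ lies in
\[
V=\Bigl\{\sum_{\beta\in B'}c_\beta(y)s^\beta=0\Bigr\}\subsetneq Y\times\Gm^{r+1}.
\]
As $\dim V\le n$, we have $|V(k')|=O(Q^n)$.

Only finitely many sets $B'$ occur. For each, fix once and for all a vector $a^*\in\Z_{>0}^{r+1}$ such that $a^*\cdot\beta$ is constant on $B'$. For $\zeta\in k'^\times$, the substitution $s_j\mapsto\zeta^{a^*_j}s_j$ preserves $V$ and multiplies $u(y)s^N$ by $\zeta^{N\cdot a^*}$. So $V(k')$ contains at least $(Q-1)/(N\cdot a^*)$ disjoint copies of $V(k')\cap Z_{\bar\epsilon}(k')$. The latter set therefore has $O(Q^{n-1})$ elements.
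\end{proof}

\subsection{The tame degree}
\begin{prop}\label{prop:tdeg}
Suppose that $Y$ is dense in $S$. Then $Z_1$ has pure dimension $n$, and the number $\kappa$ of its geometric irreducible components equals $\tdeg_K(x_\alpha)$ for $\lambda_\sigma$-almost every $\alpha$.
\end{prop}
\begin{proof}
Let $\gamma$ be the number of geometric irreducible components of $S$. They are Galois conjugate; let $F$ be the function field of one of them. Let $\rho'$ be the prime-to-$p$ part of $\rho$, and $\ell$ the largest divisor of $\rho'$ such that $u$ is an $\ell$-th power in $F$. We show that both numbers equal $\gamma\ell$.

Since $N/\rho$ is primitive, $z=s^{-N/\rho}$ is part of a system of coordinates on the torus. Thus $Z_1\cong\{z^\rho=u\}\times\Gm^r$. The first factor is finite and flat over $Y$, and universally homeomorphic to $\{z^{\rho'}=u\}$. By Kummer theory, $z^{\rho'}-u$ has $\ell$ irreducible factors over $F$. So $Z_1$ has pure dimension $n$, and $\kappa=\gamma\ell$.

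For almost every $\alpha$, the coordinates $\alpha_j$ are linearly independent over $\Q$. Then each non-zero expansion has a single term of least valuation. It follows that $\cH=\cH(x_\alpha)$ has value group $\bigoplus\Z\alpha_j$ and residue field $k(S)$. Let $K^{\ur}\subset K^t$ be the maximal unramified and tame extensions of $K$ in an algebraic closure of $\cH$. Both are Galois over $K$, so
\[
\tdeg_K(x_\alpha)=[K^t\cap\cH:K]=[K^{\ur}\cap\cH:K]\cdot[K^t\cap\cH K^{\ur}:K^{\ur}].
\]
By Hensel's lemma, the first factor is the degree of the algebraic closure of $k$ in $k(S)$, which is $\gamma$. The finite tame extensions of $K^{\ur}$ are the fields $K^{\ur}(\unif^{1/i})$ with $p\nmid i$. So the second factor is the largest such $i$ for which $\unif=ut^N$ is an $i$-th power in $\cH K^{\ur}$. This field is henselian, with value group $\bigoplus\Z\alpha_j$ and residue field $F$. The condition therefore says that $i$ divides every $N_j$ and that $u$ is an $i$-th power in $F$. Hence the second factor is $\ell$.
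\end{proof}

\section{Convergence of pluricanonical measures}\label{sec:conv}
\subsection{Convergence in a chart}
We keep the notation of Section~\ref{sec:cells}, and take limits in one of three situations:
\begin{itemize}
\item[(a)] $K'$ ranges through $\cE^a_K$, and $\cX$ is log smooth;
\item[(t)] $K'$ ranges through $\cE^t_K$, and $p\nmid\rho$;
\item[(ur)] $K'$ ranges through $\cE^{\ur}_K$, and $\cX$ is smooth.
\end{itemize}
In each of them, $k'$ eventually contains any given finite extension of $k$, and $\unif$ is eventually a $\rho$-th power in $K'$. Moreover $e\to\infty$, except in (ur), where $r=0$.

When $\unif$ is a $\rho$-th power, $\rho$ divides $e$ and $\bar\epsilon$ is a $\rho$-th power. Then $\bar\epsilon=s^N$ for some $s\in(k'^\times)^{r+1}$, and multiplication by $s$ identifies $Z_1(k')$ with $Z_{\bar\epsilon}(k')$. If $Y$ is dense in $S$, the Lang--Weil estimates for $Z_1$ give
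\begin{equation}\label{eq:LW}
Q^{-n}|Z_{\bar\epsilon}(k')|\to\kappa.
\end{equation}
Also, when $\rho$ divides $e$, the set $\frac1eA_e$ is the intersection of the relative interior of $\sigma$ with a translate of $\frac1e\Lambda$ in the affine span of $\sigma$. So for every continuous $\phi$ we have convergent Riemann sums
\begin{equation}\label{eq:riemann}
e^{-r}\sum_{a\in A_e}\phi(x_{a/e})\to\int_\sigma\phi\,d\lambda_\sigma.
\end{equation}

\begin{prop}\label{prop:local}
Let $d\ge0$ be an integer that bounds the dimensions of the essential faces of $\sigma$, with $d=0$ in situation \textup{(ur)}. The measures
\[
\nu_{K'}=Q^{ew(\cX)}e^{-d}\,(\pi_{K'})_*\bigl(\mathbf 1_{X_Y(K')}|\theta|\bigr)
\]
converge to $\tdeg_K\cdot\lambda_\sigma$ if $Y$ is dense in $S$, $\sigma$ is essential and $r=d$. Otherwise they converge to zero.
\end{prop}
\begin{proof}
Let $h=\sum_{\beta\in B}c_\beta t^\beta$ be the expansion in Lemma~\ref{lem:chart}(2), and put
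\[
C=\{\beta/m-w(\cX)N\mid\beta\in B\}\subset\Q^{r+1}.
\]
By \eqref{eq:mon} and \eqref{eq:ess}, the function $\alpha\mapsto\min_{b\in C}b\cdot\alpha$ is non-negative on $\sigma$ and vanishes exactly on the essential faces. Hence each $b\in C$ has non-negative entries, of which at most $d+1$ are zero. Moreover, $\sigma$ is essential if and only if $0\in C$. On a cell of type $a$, the ultrametric inequality for $h$ gives
\begin{equation}\label{eq:bound}
Q^{ew(\cX)}|\theta|\le\max_{b\in C}Q^{-b\cdot a}\,|\Omega|.
\end{equation}
By Proposition~\ref{prop:generic}, equality holds on all but $O(Q^{n-1})$ cells of that type.

We first bound the total mass. By \eqref{eq:bound} and Proposition~\ref{prop:cell},
\begin{equation}\label{eq:mass}
\nu_{K'}(X^{\an})\le Q^{-n}|Z_{\bar\epsilon}(k')|\sum_{b\in C}\Sigma_b,
\qquad \Sigma_b=e^{-d}\sum_{a\in A_e}Q^{-b\cdot a}.
\end{equation}
Fix the entries $a_j$ for which $b_j>0$. There remain at most $d+1$ entries, which lie in $[1,e]$ and satisfy one linear equation. They can be chosen in at most $e^d$ ways. Summing geometric series, we find
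\[
\Sigma_b\le\prod_{j:\,b_j>0}\frac1{Q^{b_j}-1},
\]
which tends to zero if $b\ne0$. If $0\in C$, then $r\le d$ and $\Sigma_0\le e^{r-d}$. In view of \eqref{eq:count}, the masses are bounded, and they tend to zero unless $Y$ is dense, $\sigma$ is essential and $r=d$.

Assume now that these three conditions hold. The measures $\nu_{K'}$ and $\lambda_\sigma$ live on the compact set
\[
\{x\in\cU_K^{\an}\mid |f(x)|\le1\text{ for all }f\in\cO(\cU)\}.
\]
On this set, the functions $|f|$ with $0\neq f\in\cO(\cU)$ separate points, include $1$, and are closed under products. By the Stone--Weierstrass theorem and the bound on the masses, it suffices to test convergence on them.

The density of $|f|\,Q^{ew(\cX)}|\theta|$ with respect to $|\Omega|$ lies in $[0,1]$, by \eqref{eq:bound}. By Proposition~\ref{prop:generic} for $f$ and $h$, it equals $|f(x_{a/e})|$ on all but $O(Q^{n-1})$ cells of type $a$. Each cell has volume $Q^{-n}$, and there are at most $e^r$ types. Therefore
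\[
\int|f|\,d\nu_{K'}=Q^{-n}|Z_{\bar\epsilon}(k')|\cdot e^{-r}\sum_{a\in A_e}|f(x_{a/e})|+O(Q^{-1}).
\]
By \eqref{eq:LW} and \eqref{eq:riemann}, this tends to $\kappa\int_\sigma|f|\,d\lambda_\sigma$. Finally, $\kappa\lambda_\sigma=\tdeg_K\cdot\lambda_\sigma$ by Proposition~\ref{prop:tdeg}.
\end{proof}

\subsection{Convergence under arbitrary and unramified extensions}
\begin{proof}[Proof of the Main Theorem]
For (1), let $\cX$ be a log smooth proper snc-model and $d=\dim\Sk(X,\theta)$. For (2), let $\cX$ be a weak N\'eron model and $d=0$. In both cases $X(K')=\cX(R')$ for all the fields $K'$ under consideration.

Cover each stratum $S$ by finitely many charts $\cU_1,\cU_2,\dots$, and put
\[
Y_i=(S\cap\cU_i)\setminus\bigcup_{j<i}\cU_j.
\]
Then $Y_1$ is dense in $S$, and the other $Y_i$ are not. As $S$ and $i$ vary, the sets $X_{Y_i}(K')$ form a finite partition of $X(K')$. Adding the limits in Proposition~\ref{prop:local} gives
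\[
q^{w(\cX)[K':K]}e^{-d}\,m_{K'}\to\sum_{\substack{\sigma\text{ essential}\\ \dim\sigma=d}}\tdeg_K\cdot\lambda_\sigma.
\]
By Section~\ref{ss:KS}, this is the assertion in both cases.
\end{proof}

\subsection{Convergence under tame extensions}
Let $\cX$ be any proper snc-model. Call a face \emph{tame} if $p\nmid\rho$. A face has points with coordinates in $\Z_{(p)}$ exactly when it is tame, and they are then dense in it. So the \emph{temperate part} $\Sk^t(X,\theta)$ of \cite{JN}, the closure of the set of such points in $\Sk(X,\theta)$, is the union of the tame essential faces. Let $d^t$ be its dimension. Let $d'$ be the largest dimension of an essential face that is contained in a tame face. Following \cite{JN}, we give the empty set dimension $-1$. Thus $-1\le d^t\le d'$.

\begin{theorem}\label{thm:tame}
Let $K'$ range through $\cE^t_K$.
\begin{enumerate}
\item The measures $q^{w[K':K]}e^{-d'}m_{K'}$ converge to $\sum\tdeg_K\cdot\lambda_\sigma$, the sum being over the tame essential faces of dimension $d'$. If $d'=d^t$, this is the stable Lebesgue measure of $\Sk^t(X,\theta)$.
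\item If $d'>d^t$, the total mass of $q^{w[K':K]}e^{-d^t}m_{K'}$ has upper limit $+\infty$.
\end{enumerate}
\end{theorem}
In particular, \cite[Theorem 6.6.2(1)]{JN}, which normalizes by $e^{-d^t}$, holds if and only if $d'=d^t$.

\begin{proof}
(1) If $p$ divides $\rho$, then $N\cdot a=e$ has no integral solution, so no $K'$-point reduces into the stratum. For $d'\ge0$, sum Proposition~\ref{prop:local} with $d=d'$ over the other strata, as above. For $d'=-1$, the vectors $b\in C$ attached to these strata have only positive entries, so $b\cdot a\ge\delta e$ for some fixed $\delta>0$. The inequality \eqref{eq:mass}, which is valid for any $d$, then bounds the normalized mass by $O(e^{n+1}Q^{-\delta e})$. This tends to zero.

(2) Choose a tame face $\sigma$ whose vertices $0,\dots,d'$ span an essential face. Choose a chart $\cU$ for its stratum $S$, and let $Y=S\cap\cU$. Some $b\in C$ has $b_0=\dots=b_{d'}=0$. For all large $K'$, the set $A_e$ is non-empty, and by \eqref{eq:LW} equality holds in \eqref{eq:bound} on at least $Q^n/2$ cells of each type. Hence
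\[
Q^{ew}m_{K'}(X^{\an})\ge\tfrac12\sum_{a\in A_e}Q^{-b\cdot a}.
\]
Fix an arbitrarily large $K_1\in\cE^t_K$, with ramification index $e_1$, and a vector $a^1\in A_{e_1}$. Put $M=pN_0\cdots N_r$, and let $K'$ be totally ramified of degree $1+jM$ over $K_1$. Then $K'$ is tame over $K$, and $Q$ does not depend on $j$.

For each decomposition $j=j_0+\dots+j_{d'}$ into non-negative integers, add $e_1j_iM/N_i$ to the $i$-th entry of $a^1$, for $0\le i\le d'$. This produces $\binom{j+d'}{d'}$ vectors $a\in A_e$ with $b\cdot a=b\cdot a^1$. So, as $j\to\infty$, the sum above is at least a positive constant times $e^{d'}$. The claim follows because $d'>d^t$.
\end{proof}

\begin{example}
Case (2) does occur. Let $p=3$, and let $X$ be an elliptic curve of reduction type $IV$ with a volume form $\theta$, as in \cite[\S8]{JN}. The minimal proper snc-model has a component of multiplicity $3$ that meets components of multiplicity $1$. The only essential face is the vertex of multiplicity $3$. It is not tame, but it lies on a tame edge. Thus $d^t=-1$ and $d'=0$.
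\end{example}

\end{document}
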